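\documentclass[11pt]{amsart}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\S}{\mathbf{S}}
\renewcommand{\H}{\mathbf{H}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Tangent disks and vertices of simple closed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ghomi's theorem that all simple closed curves in a complete Riemannian surface have at least three vertices precisely when the surface has constant curvature and finite fundamental group. The main step is an observation about two tangent Euclidean disks. It treats all flat and hyperbolic surfaces at once, without curve shortening, closed geodesics, or the structure of ends.
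\end{abstract}

\maketitle

\section{Introduction}

A \emph{vertex} of a curve in a Riemannian surface is a point where the derivative of its geodesic curvature vanishes. Kneser \cite{kneser} proved that a simple closed planar curve cannot have fewer than four vertices, and Ghomi \cite[Thm.~1.1]{ghomi} determined how far this phenomenon extends to other complete surfaces:

\begin{thm}[Ghomi]\label{thm:main}
Let $M$ be a complete Riemannian surface. Every simple closed curve in $M$ has more than two vertices if and only if $M$ has constant curvature and $\pi_1(M)$ is finite.
\end{thm}

Here $M$ need not be orientable or of finite topological type. Our purpose is to give a simpler proof of this theorem.

The main task is to find a simple closed curve with at most two vertices in each flat or hyperbolic surface which is not simply connected. The only earlier proof we know, that of \cite{ghomi}, first locates a simple closed geodesic or a cusp. For flat surfaces it uses their classification. For hyperbolic surfaces it treats the nonorientable, compact, topologically finite, and topologically infinite cases in turn, using the curve shortening of Hass and Scott \cite{hass-scott} and the classification of ends of geometrically finite surfaces \cite{borthwick}. Five perturbations of geodesics and horocycles then produce the required curves.

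We need neither a geodesic nor a cusp. Instead we enlarge a disk about an arbitrary point of the universal cover until it touches one of its translates. In a suitable model the two disks are Euclidean, and a one-line computation shows that a straight chord of the first projects to a smooth simple closed curve (Lemma \ref{lem:chord}). A single perturbation of this chord finishes the construction. For the projective plane, where \cite{ghomi} invokes M\"obius's theorem on inflections, we show that Kneser's theorem already suffices. Thus, apart from basic facts of Riemannian and plane geometry, only two results are quoted:

\begin{itemize}
\item \emph{Kneser's theorem} \cite{kneser,osserman}. The curvature of a regular $\C^2$ simple closed curve in $\R^2$ has a local extremum at four or more points.
\item \emph{The Killing--Hopf theorem} \cite{stillwell}. Up to scale, a complete surface $M$ of constant curvature is a quotient $X/G$, where $X$ is $\S^2$, $\R^2$, or $\H^2$, and $G\simeq\pi_1(M)$ is a group of isometries of $X$ acting freely and properly discontinuously.
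\end{itemize}

Several ingredients come from earlier work. Lemma \ref{lem:circles} is due to Jackson \cite{jackson}, and the invariance of vertices in Lemma \ref{lem:conformal} goes back to Kneser, Jackson, and Maeda \cite{kneser,jackson,maeda}. Both are quoted in \cite{ghomi}, and we include short proofs. Perturbing by $\sin x$ and $x\sin(\ln x)$ is Ghomi's idea, and our formula merges his. The parity argument of Section \ref{sec:elliptic} adapts a remark on inflections in \cite[Note 2.8]{ghomi}. Obtaining simple loops from the self-tangencies of a maximal embedded disk is standard; see, e.g., \cite{fanoni}. Those loops consist of two radii and in general have a corner. What we add is that the Euclidean chord has none. The results of \cite{ghomi} on curves bounding immersed or embedded surfaces are not considered here.

\section{Proof of Theorem \ref{thm:main}}

Surfaces are smooth, connected, and without boundary. Curves are regular and $\C^3$ (for $\C^2$ curves see Note \ref{note:C2}), and those we construct are $\C^\infty$. Vertices do not depend on the local choice of a unit normal, so no orientation is needed. We use the following fact from calculus twice:

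\begin{itemize}
\item[$(*)$] If a $\C^1$ function on a circle or a compact interval has exactly $n$ zeros, all simple and none at an end point, then so does every function sufficiently $\C^1$-close to it.
\end{itemize}

First we dispose of surfaces whose Gauss curvature $K$ is not constant.

\begin{lem}\label{lem:circles}
If $dK_p\neq0$, then all sufficiently small metric circles centered at $p$ have exactly two vertices.
\end{lem}

\begin{proof}
Write the metric as $dr^2+J^2d\theta^2$ in geodesic polar coordinates at $p$, with $\theta$ measured from the gradient of $K$. Then $K=K(p)+\beta r\cos\theta+O(r^2)$, where $\beta>0$ and $O(r^n)$ stands for $r^n$ times a function of $(r,\theta)$ which is smooth up to $r=0$. The Jacobi equation $J_{rr}=-KJ$, with $J=0$ and $J_r=1$ at $r=0$, gives
$$
J=r-\frac{K(p)}{6}r^3-\frac{\beta}{12}r^4\cos\theta+O(r^5).
$$
So the circle of radius $r$ has geodesic curvature
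$$
k=\frac{J_r}{J}=\frac1r-\frac{K(p)}{3}r-\frac{\beta}{4}r^2\cos\theta+O(r^3).
$$
Hence $k_\theta/r^2\to(\beta/4)\sin\theta$ in $\C^1$ as $r\to0$, and $(*)$ applies.
\end{proof}

Since small circles are simple, we may assume from now on that $M=X/G$ as in the Killing--Hopf theorem. Let $\pr\colon X\to M$ be the projection. The metrics of $\R^2$, of the upper half-plane $\H^2$, and of $\S^2$ in stereographic coordinates all have the form $(dx^2+dy^2)/\rho^2$, where
$$
\rho=1,\qquad \rho=y,\qquad\text{and}\qquad \rho=(1+x^2+y^2)/2,
$$
respectively. In these models vertices are the same as Euclidean vertices:

\begin{lem}\label{lem:conformal}
In each model, the geodesic curvature $k$ and the Euclidean curvature $\kappa$ of a curve satisfy $k'=\rho\,\kappa'$.
\end{lem}

\begin{proof}
Parametrize the curve by Euclidean arclength, with Euclidean Frenet frame $T$, $N$. The formula for a conformal change of metric reads $k=\rho\kappa+\langle\nabla\rho,N\rangle$. Since $N'=-\kappa T$, and $\Hess\rho$ is a multiple of the identity,
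$$
k'=\rho\kappa'+\kappa\langle\nabla\rho,T\rangle+\Hess\rho\,(T,N)-\kappa\langle\nabla\rho,T\rangle=\rho\kappa'.
$$
\end{proof}

By Kneser's theorem it follows that \emph{$k'$ changes sign at least four times along any simple closed curve in $X$ with finitely many vertices}. (If $X=\S^2$, project from a point off the curve.) This settles the case where $G$ is trivial, so assume that it is not.

\subsection{The elliptic case}\label{sec:elliptic}
Let $X=\S^2$. Then $G=\{\pm1\}$, the only nontrivial group of isometries acting freely on $\S^2$. So $G$ is finite, and we must show that a simple closed curve in $M=\RP^2$ has at least three vertices. We may suppose that it has only finitely many. Let $L$ be its length, and $\gamma\colon\R\to\S^2$ be a unit speed lift with $k'(0)\neq0$.

If $\gamma(s+L)=\gamma(s)$, then $\gamma$ traces a simple closed curve of length $L$, and there are at least four vertices. Otherwise $\gamma(s+L)=-\gamma(s)$, and $\gamma$ traces a simple closed curve of length $2L$. Since $k=\det(\gamma,\gamma',\gamma'')$, we then have
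$$
k'(s+L)=-k'(s).
$$
So $k'$ changes sign an odd number $m$ of times on $[0,L]$, and $2m$ times on $[0,2L]$. As $2m\geq4$ and $m$ is odd, $m\geq3$.

\subsection{The parabolic and hyperbolic cases}
Let $X=\R^2$ or $\H^2$. It remains to show that $G$ is infinite and that $M$ contains a simple closed curve with at most two vertices. The next lemma is the main step. Its coordinates differ from the standard ones by a Euclidean similarity, which has no effect on vertices.

\begin{lem}\label{lem:chord}
There is a model of $X$ as the Euclidean plane or a Poincar\'e half-plane, with Cartesian coordinates $(x,y)$, such that:
\begin{enumerate}
\item[(i)] some $g\in G$ has the form $g(x,y)=(1+\lambda x,\pm\lambda y)$, where $\lambda>0$;
\item[(ii)] the segment $[0,1]\times\{0\}$ lies in $X$, and $\pr$ identifies no two of its points other than its end points.
\end{enumerate}
\end{lem}

\begin{proof}
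Fix $o\in X$. Since the action is free and properly discontinuous, some $g\in G-\{1\}$ minimizes the distance from $o$ to $g(o)$, and this distance $2r$ is positive. Let $D$ be the open metric disk of radius $r$ about $o$. Then
\begin{equation}\label{eq:disjoint}
h(D)\cap\overline D=\emptyset\qquad\text{for all } h\in G-\{1\},
\end{equation}
while the midpoint $b$ of $o$ and $g(o)$ lies on the boundaries of both $D$ and $g(D)$. So $a:=g^{-1}(b)$ also lies on $\partial D$, and $a\neq b$ because $g$ has no fixed point.

If $X=\R^2$, then $g$ is a translation or a glide reflection. If $X=\H^2$, then $g$ fixes an ideal point, as it has no fixed point in $X$. Choose the half-plane model with that point at $\infty$, so that $g(z)=\lambda z+\mu$ or $g(z)=-\lambda\overline z+\mu$, with $\lambda>0$ and $\mu\in\R$. In every case $g$ is a Euclidean similarity
$$
g(z)=\lambda Az+v,\qquad \lambda>0,\quad A\in O(2),\quad A^2=1.
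$$

Furthermore $\overline D\subset X$ is a Euclidean disk. Let $c$ be its Euclidean center. The disk $g(D)$ has center $g(c)$, has $\lambda$ times the radius of $D$, and is externally tangent to $D$ at $b$. Therefore
$$
\lambda(b-c)=g(c)-b=g(c)-g(a)=\lambda A(c-a).
$$
So the involution $A$ interchanges $c-a$ and $b-c$, and hence fixes their sum $b-a$. In Cartesian coordinates with $a=(0,0)$ and $b=(1,0)$ we thus have $A(x,y)=(x,\pm y)$, and (i) follows because $g(a)=b$. The interior of the chord $ab$ lies in $D$, so \eqref{eq:disjoint} yields (ii).
\end{proof}

Now we perturb the chord.

\begin{prop}\label{prop:perturb}
The group $G$ is infinite, and $M$ contains a smooth simple closed curve with at most two vertices.
\end{prop}

\begin{proof}
In the notation of Lemma \ref{lem:chord}, put
$$
\phi(x):=1+\lambda x,\qquad \alpha:=\lambda-1,\qquad u(x):=1+\alpha x,\qquad t(x):=\int_0^x\frac{d\xi}{u(\xi)}.
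$$
The interval $U:=\{u>0\}$ contains $[0,1]$, and $t\colon U\to\R$ is a diffeomorphism, since $t=x$ if $\alpha=0$ and $t=(\ln u)/\alpha$ otherwise. From $u\circ\phi=\lambda u$ we get $\phi(U)=U$ and $(t\circ\phi)'=t'$. Hence
$$
t\circ\phi=t+\tau,\qquad\text{where }\tau:=t(1)>0.
$$
In particular $g$ has infinite order, so $G$ is infinite. Also $U/\langle\phi\rangle\simeq\R/\tau\Z$ is a circle, with fundamental interval $0\le x\le1$.

Let $\omega:=2\pi/\tau$ if the sign in (i) is $+$, and $\omega:=\pi/\tau$ if it is $-$. Set
$$
f:=u\sin\omega t .
$$
Then $f\circ\phi=\pm\lambda f$, that is,
$$
g\big(x,\epsilon f(x)\big)=\big(\phi(x),\epsilon f(\phi(x))\big).
$$
For small $\epsilon$ the graph of $\epsilon f$ lies in $X$ over $[0,1]$, and hence over all of $U$ by this invariance. So $\gamma_\epsilon(x):=\pr(x,\epsilon f(x))$ defines a smooth family of closed curves $U/\langle\phi\rangle\to M$. By (ii), $\gamma_0$ is an injective immersion. Since embeddings of a circle form a $\C^1$-open set, $\gamma_\epsilon$ is simple for small $\epsilon$.

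By Lemma \ref{lem:conformal}, the vertices of $\gamma_\epsilon$ are the critical points in $[0,1)$ of the Euclidean curvature $\kappa_\epsilon=\epsilon f''\big(1+(\epsilon f')^2\big)^{-3/2}$ of the graph. As $\epsilon\to0$, we have $\kappa_\epsilon'/\epsilon\to f'''$ in $\C^1[0,1]$. Using $u'=\alpha$ and $t'=1/u$, we compute
\begin{align*}
f'&=\alpha\sin\omega t+\omega\cos\omega t,\\
f''&=\omega\,(\alpha\cos\omega t-\omega\sin\omega t)/u,\\
f'''&=-\omega\,(\alpha^2+\omega^2)\cos(\omega t)/u^2.
\end{align*}
As $x$ runs over $[0,1]$, $\omega t$ runs over $[0,2\pi]$ or $[0,\pi]$. So $f'''$ has two zeros or one zero, and they are simple and interior. By $(*)$, $\gamma_\epsilon$ has two vertices or one vertex for all small $\epsilon>0$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{note}\label{note:C2}
The theorem also holds for $\C^2$ curves, if vertices are understood as local extrema of $k$. The examples above still have at most two of these. For the lower bounds, the computation of Lemma \ref{lem:conformal} gives $k'=\rho\kappa'$ in the sense of distributions. So $k$ and $\kappa$ are nondecreasing on the same arcs, and nonincreasing on the same arcs. If $k$ has finitely many local extrema, then it is strictly monotone between them, and they coincide with those of $\kappa$. The arguments above then apply with changes of monotonicity of $k$ in place of sign changes of $k'$.
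\end{note}

\begin{thebibliography}{9}

\bibitem{borthwick}
D.~Borthwick.
\newblock {\em Spectral theory of infinite-area hyperbolic surfaces}.
\newblock Progress in Mathematics 256. Birkh\"auser, Boston, 2007.

\bibitem{fanoni}
F.~Fanoni.
\newblock The maximum injectivity radius of hyperbolic orbifolds.
\newblock arXiv:1307.3159.

\bibitem{ghomi}
M.~Ghomi.
\newblock Vertices of closed curves in Riemannian surfaces.
\newblock {\em Comment. Math. Helv.}, 88(2):427--448, 2013.
\newblock Numbering as in arXiv:1006.4182.

\bibitem{hass-scott}
J.~Hass and P.~Scott.
\newblock Shortening curves on surfaces.
\newblock {\em Topology}, 33(1):25--43, 1994.

\bibitem{jackson}
S.~B. Jackson.
\newblock The four-vertex theorem for surfaces of constant curvature.
\newblock {\em Amer. J. Math.}, 67:563--582, 1945.

\bibitem{kneser}
A.~Kneser.
\newblock Bemerkungen \"uber die Anzahl der Extreme der Kr\"ummung auf geschlossenen Kurven und \"uber verwandte Fragen in einer nicht-euklidischen Geometrie.
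\newblock In {\em Festschrift Heinrich Weber}, pages 170--180. Teubner, 1912.

\bibitem{maeda}
M.~Maeda.
\newblock The four-or-more vertex theorems in $2$-dimensional space forms.
\newblock {\em Nat. Sci. J. Fac. Educ. Hum. Sci. Yokohama Natl. Univ.}, (1):43--46, 1998.

\bibitem{osserman}
R.~Osserman.
\newblock The four-or-more vertex theorem.
\newblock {\em Amer. Math. Monthly}, 92(5):332--337, 1985.

\bibitem{stillwell}
J.~Stillwell.
\newblock {\em Geometry of surfaces}.
\newblock Universitext. Springer-Verlag, New York, 1992.

\end{thebibliography}

\end{document}
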